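\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\qed}{\hfill$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Rigollet's error bound for semi-supervised
classification under the cluster assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the classifier that estimates a density level set from $m$
unlabeled examples, divides it into regions, and labels each region by a
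vote among $n$ labeled examples. Rigollet \cite{r06} showed that, under the
cluster assumption, its excess-risk on the level set is at most a term
polynomially small in $m$ plus a term exponentially small in $n$. We give a
short proof, for the same classifier and under the same hypotheses, whose
only external ingredient is Hoeffding's inequality. The proof also yields an
explicit remainder and removes the parameter that balances the two terms of
the original bound.
\end{abstract}

\section{Introduction}

Unlabeled data carry information about the marginal distribution of the
features only, so their value for classification depends on how that
distribution is tied to the labels. The \emph{cluster assumption} of Seeger
\cite{s00} is one such tie: the best label does not change within a cluster.
Rigollet \cite{r06} made it precise by taking as clusters, after Hartigan
\cite{h75}, the connected components $T_j$ of a density level set $\Gamma$.
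His main result \cite[Theorem~4.1]{r06} concerns a classifier
$\tilde g_{n,m}$ that clips the thin parts of an estimator of $\Gamma$,
merges nearby pieces of what is left, and votes on each resulting region. In
notation recalled below, it states that
\begin{equation}
\label{orig}
\cE_\lambda(\tilde g_{n,m})\le
\widetilde O\Big(\frac{m^{-\alpha}}{1-\theta}\Big)
+\sum_{j}\delta_j\e^{-n(\theta\delta_j)^2/2},
\qquad 0<\theta<1 .
\end{equation}

Exponential rates in $n$ were known earlier for mixture models \cite{cc95}.
Later bounds for methods based on clusters include \cite{snz08} and
\cite{dlarx18}; see \cite{ml19} for a survey. Recently, Tan and Zang
\cite{tz26} obtained a smaller unlabeled-data term for a nearest neighbor
rule, assuming a Lipschitz regression function that stays away from $1/2$ on
the clusters. These results concern other procedures or other hypotheses,
and we know of no proof of \eqref{orig} besides Rigollet's.\footnote{All
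statements, numbers and comparisons refer to the arXiv text \cite{r06}. A
revised version was published as \cite{r07}; we have not compared with its
full text.}

Our proof rests on two observations. First, the function
$t\mapsto t\e^{-nt^2/2}$ has slope at least $-1$, whatever the value of $n$.
As a result, voting on a perturbed cluster adds to the bound at most twice
the mass of the perturbation, and no parameter $\theta$ is needed. Second,
unless the estimator is so poor that our bound is trivial, clipping removes
no point of $\Gamma$. We therefore never have to estimate the volume of the
clipped set or to study the connected components of what remains. The
regions can be written down directly.

The model, the classifier, and the plan of matching regions to clusters
before applying Hoeffding's inequality are from \cite{r06}. So is the remark
that an unclipped point far from $\Gamma$ forces the estimator to have some
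volume outside $\Gamma$. Our geometric step follows a pattern that is
familiar in density-based clustering: points in a cluster are kept, kept
points are near a cluster, and linking at a small scale then recovers the
components (see, e.g., \cite{rw10}, \cite{cdkl14}, \cite{s15}). Weighing the
probability of a wrong sign by its cost is likewise standard for plug-in
classifiers \cite{at07}.

\vspace{0.1in}
\noindent\emph{Outline of the paper.} Section~\ref{secmodel} recalls the
model. Section~\ref{secfixed} treats a vote on one deterministic region.
Section~\ref{secmain} defines the classifier and states the theorem, and
Section~\ref{secdisc} compares the argument with the original one. The three
proofs are in Section~\ref{secproofs}.

\vspace{0.1in}
\noindent\emph{Notation.} We write $\Leb$ for Lebesgue measure on $\R^d$ and
$\cB(x,r)$ for the open Euclidean ball. The closed balls of \cite{r06} have
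the same volumes, so this choice affects no definition. The open
$r$-neighborhood of a set $A$ is $A^r=\bigcup_{x\in A}\cB(x,r)$. The distance
between two sets is the infimum of the distances between their points.
Finally, $u_m=\widetilde O(v_m)$ means that $u_m\le C(\log m)^\beta v_m$ for
some constants $C,\beta>0$ and all $m\ge2$.

\section{The model}
\label{secmodel}

Let $(X,Y)$ take values in $\cX\times\{0,1\}$, where $\cX\subset\R^d$. As in
\cite[Section~4]{r06}, we assume throughout that $\Leb(\cX)<\infty$ and that
the law $P_X$ of $X$ has a density $p$ bounded by a constant $L$. Put
$\eta(x)=P(Y=1\mid X=x)$, and let $g^\star=\1_{\{\eta\ge1/2\}}$ be the Bayes
classifier. The data are $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$ and,
independently of these, $m$ independent copies of $X$. The symbols $\E_n$
and $\p_n$ refer to the labeled sample, and $\E_m$ to the unlabeled one.

Fix $\lambda>0$ and let $\Gamma=\{x\in\cX:p(x)\ge\lambda\}$.
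\begin{description}
\item[Cluster Assumption CA($\lambda$):] The set $\Gamma$ has at most
countably many connected components $T_1,T_2,\ldots$, called clusters, and
$g^\star$ is constant on each of them.
\end{description}
The margin of $T_j$, and the loss of a classifier $g$ on $T_j$, are
$$
\delta_j=\int_{T_j}|2\eta-1|\,\ud P_X,\qquad
\ell_j(g)=\int_{T_j}|2\eta-1|\,\1_{\{g\ne g^\star\}}\,\ud P_X .
$$
Thus $\ell_j(g)\le\delta_j$ and $\sum_j\delta_j\le1$. The
\emph{$\lambda$-thresholded excess-risk} of a classifier $g$ built from the
data is
$$
\cE_\lambda(g)=\E_m\E_n\sum_j\ell_j(g).
$$
The bounds take a simpler form under the following optional condition.
\begin{description}
\item[Global Margin Assumption GMA($\lambda$):] For some $\delta>0$, every
nonzero $\delta_j$ is at least $\delta$.
\end{description}

\section{Results for a fixed region}
\label{secfixed}

We say that a classifier \emph{votes on} a measurable set $H\subset\cX$ if
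its value at every point of $H$ is $\1_{\{Z(H)>0\}}$, where
$$
Z(H)=\sum_{i=1}^n(2Y_i-1)\1_{\{X_i\in H\}} .
$$
Its values outside $H$ are arbitrary.

\begin{prop}
\label{propvote}
Assume CA($\lambda$). If $g$ votes on a deterministic set $H$, then for
every $j$,
$$
\E_n\,\ell_j(g)\le\delta_j\e^{-n\delta_j^2/2}+2P_X(T_j\symdiff H).
$$
\end{prop}

Taking $H=T_j$ and summing over $j$ gives the bound for known marginal
distribution \cite[Theorem~3.1]{r06}, without its factor $2$. For unknown
marginal distribution, what matters is that the price of using $H$ instead
of $T_j$ depends neither on $n$ nor on $\delta_j$.

\section{Main result}
\label{secmain}

\subsection{From a level set estimator to regions}

We first recall the hypotheses of \cite{r06} on the clusters and on the
estimator.

\begin{defin}
Fix $r_0,c_0,s_0>0$. The clusters are \emph{$r_0$-connected} if each $T_j$
is pathwise connected and
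\begin{equation}
\label{thick}
\Leb\big(T_j\cap\cB(x,r)\big)\ge c_0r^d
\qquad\text{for all }x\in T_j,\ 0<r\le r_0 .
\end{equation}
They are \emph{$s_0$-separated} if any two of them are at distance at least
$s_0$.
\end{defin}
In \cite{r06}, inequality \eqref{thick} is required along some path between
any two points of $T_j$. This is the same condition, since a path contains
its endpoints.

\begin{defin}
An estimator $\hat G_m\subset\cX$ built from the unlabeled sample is
\emph{consistent from inside} at rate $m^{-\alpha}$ if
\begin{align*}
a_m&:=\E_m\Leb(\hat G_m\symdiff\Gamma)=\widetilde O(m^{-\alpha}),\\
b_m&:=\E_m\Leb(\hat G_m\setminus\Gamma)=\widetilde O(m^{-2\alpha}).
\end{align*}
\end{defin}

We describe Rigollet's procedure for an arbitrary measurable set
$G\subset\cX$ and arbitrary parameters $r,\tau>0$. Call a partition
\emph{admissible} if any two of its cells are at distance greater than $2r$.
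\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\centerline{\bf The classifier $g_{G,r,\tau}$}
\begin{enumerate}
\item \emph{Clip.} Keep the set
$\tilde G=\{x\in G:\Leb(G\cap\cB(x,r))>\tau\}$.
\item \emph{Merge.} Take as \emph{regions} the cells of the finest
admissible partition of $\tilde G$.
\item \emph{Vote} on each region, and predict $0$ outside $\tilde G$.
\end{enumerate}
\end{minipage}}
\end{center}
Step 2 is the merging rule (4.4) of \cite{r06}, which groups the connected
components of $\tilde G$ just enough to leave gaps larger than
$2r$.\footnote{The step is well defined. Balls of radius $r$ centered in
different cells are disjoint, so an admissible partition has at most
$\Leb(\cX)/\tau$ cells. The common refinement of two admissible partitions
is admissible, so one with the most cells refines all the others. Its cells
are relatively open in $\tilde G$, hence are measurable unions of connected
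components.} The classifier in \eqref{orig} is
\begin{equation}
\label{classifier}
\tilde g_{n,m}=g_{\hat G_m,r,\tau}\qquad\text{with}\quad
r=(\log m)^{-1},\quad\tau=m^{-\alpha}r^d .
\end{equation}

We measure the quality of $G$ by the single number
$$
\rho(G)=\frac{\Leb(\Gamma\setminus G)+\tau}{c_0r^d}
+\frac{\Leb(G\setminus\Gamma)}{\tau}.
$$
The next proposition involves no randomness.

\begin{prop}
\label{propregions}
Let the clusters be $r_0$-connected and $s_0$-separated, and let $r\le r_0$
and $4r<s_0$. If $\rho(G)<1$, then the regions are exactly the sets
$H_j=\tilde G\cap T_j^r$, and
$$
\sum_jP_X(T_j\symdiff H_j)\le P_X(\Gamma\symdiff G).
$$
\end{prop}

\subsection{The error bound}

\begin{theorem}
\label{mainth}
Fix $\lambda,\alpha,r_0,s_0>0$. Assume that CA($\lambda$) holds, that the
clusters are $r_0$-connected and $s_0$-separated, and that $\hat G_m$ is
consistent from inside at rate $m^{-\alpha}$. Then the classifier
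\eqref{classifier} satisfies, for all $n\ge1$ and $m\ge2$,
\begin{equation}
\label{maineq}
\cE_\lambda(\tilde g_{n,m})\le R_m+\sum_j\delta_j\e^{-n\delta_j^2/2},
\end{equation}
where $R_m=\widetilde O(m^{-\alpha})$ depends neither on $n$ nor on $\eta$.
When $\log m>\max(1/r_0,4/s_0)$, one can take
\begin{equation}
\label{remainder}
R_m=2La_m+\frac{(\log m)^da_m+m^{-\alpha}}{c_0}+(\log m)^dm^\alpha b_m .
\end{equation}
If GMA($\lambda$) also holds, then
\begin{equation}
\label{maineq2}
\cE_\lambda(\tilde g_{n,m})\le R_m+\e^{-n\delta^2/2}.
\end{equation}
\end{theorem}

For $0<\theta<1$, dividing $R_m$ by $1-\theta$ and multiplying the exponents
by $\theta^2$ can only increase the right-hand sides. Hence \eqref{maineq}
and \eqref{maineq2} imply both assertions of \cite[Theorem~4.1]{r06}, for
every $\theta$.

\section{Discussion}
\label{secdisc}

The argument avoids four steps of the proof in \cite{r06}.
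\begin{itemize}
\item[$(i)$] That proof needs the clipped set to have volume
$\widetilde O(m^{-\alpha})$, a covering estimate that it states without
proof. Here $\rho(G)<1$ implies that only points outside $\Gamma$ are
clipped, so clipping can only improve the estimator.
\item[$(ii)$] It decomposes $\tilde G$ into finitely many connected
components. Finiteness can fail for a general estimator, such as an interval
with its rational points removed. We make no use of these components.
\item[$(iii)$] It examines three ways in which the matching can fail: a
cluster may be missed, split, or joined to another, the last with two
subcases. Here we write the regions down and check them with one application
of connectedness.
\item[$(iv)$] It divides each margin $\delta_j$ into a share $\theta$ for
sampling error and a share $1-\theta$ for estimation error, and bounds two
further events. Here one derivative takes the place of this step.
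\end{itemize}
Nothing is left of the tail bounds for the unlabeled sample except the
remark that a loss bounded by $1$ is bounded by $\rho(G)$ when
$\rho(G)\ge1$.

The form of $\rho$ also explains the exponent $2\alpha$ in the definition of
consistency from inside: up to logarithms, $\tau$ and $b_m/\tau$ should both
be of order $m^{-\alpha}$. As in \cite{r06}, this consistency is a
hypothesis of the theorem. Estimators that satisfy it are the subject of
\cite[Section~5]{r06}. Finally, the proofs never use that $\Gamma$ is a
level set. They apply to any union of $r_0$-connected, $s_0$-separated
measurable sets on each of which $g^\star$ is constant.

\section{Appendix: proofs}
\label{secproofs}

We use Hoeffding's inequality \cite[Theorem~2]{h63} in the following form.
If $W_1,\ldots,W_n$ are i.i.d., take values in $[-1,1]$, and have mean at
least $t>0$, then $\p(\sum_iW_i\le0)\le\e^{-nt^2/2}$.

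\subsection{Proof of Proposition~\ref{propvote}}

Put $\varepsilon=P_X(T_j\symdiff H)$ and $t=\delta_j-\varepsilon$. If
$t\le0$, then $\ell_j(g)\le\delta_j\le\varepsilon$ and we are done. Assume
$t>0$, and let $\sigma\in\{-1,1\}$ be the value of $2g^\star-1$ on $T_j$.
The $n$ summands of $\sigma Z(H)$ lie in $[-1,1]$ and have mean
$$
\int_H\sigma(2\eta-1)\,\ud P_X
\ge\int_{T_j}\sigma(2\eta-1)\,\ud P_X-\varepsilon=t .
$$
If $\sigma Z(H)>0$, then $g=g^\star$ on $T_j\cap H$, so that
$\ell_j(g)\le\varepsilon$. In any case
$\ell_j(g)\le\delta_j=\varepsilon+t$. With $\varphi(u)=u\e^{-nu^2/2}$,
Hoeffding's inequality therefore gives
$$
\E_n\,\ell_j(g)\le\varepsilon+t\,\p_n\big(\sigma Z(H)\le0\big)
\le\varepsilon+\varphi(t).
$$
Since $\varphi'(u)\ge-nu^2\e^{-nu^2/2}\ge-2/\e>-1$, we have
$\varphi(t)\le\varphi(\delta_j)+\varepsilon$. \qed

\subsection{Proof of Proposition~\ref{propregions}}

Both terms of $\rho(G)$ are less than $1$. From the first term and
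\eqref{thick}, every $x\in T_j$ satisfies
$$
\Leb\big(G\cap T_j\cap\cB(x,r)\big)\ge c_0r^d-\Leb(\Gamma\setminus G)>\tau .
$$
So no point of $G\cap T_j$ is clipped, and every ball of radius $r$ centered
in $T_j$ meets $G\cap T_j$. In other words,
\begin{equation}
\label{incl}
G\cap T_j\subset H_j\qquad\text{and}\qquad T_j\subset H_j^r .
\end{equation}
From the second term, every $x\in\tilde G$ satisfies
$\Leb(G\cap\cB(x,r))>\tau>\Leb(G\setminus\Gamma)$, so $\cB(x,r)$ meets
$\Gamma$. Hence the sets $H_j$ cover $\tilde G$. Their mutual distances are
at least $s_0-2r>2r$. They thus form an admissible partition, and each $H_j$
is a union of regions.

Consider the open sets $H^r$, where $H$ runs over the regions contained in
$H_j$. They are pairwise disjoint, because regions are more than $2r$ apart.
They cover $T_j$, by \eqref{incl}. Each of them meets $T_j$, because
$H\subset T_j^r$. Since $T_j$ is connected, there is only one of them. So
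$H_j$ is a region.

Finally, $T_j\setminus H_j\subset\Gamma\setminus G$ by \eqref{incl}, and
$H_j\setminus T_j\subset G\setminus\Gamma$ because $T_j^r$ meets no other
cluster. The sets $T_j\symdiff H_j$ therefore lie in $\Gamma\symdiff G$, and
they are pairwise disjoint because the sets $T_j^r$ are. \qed

\subsection{Proof of Theorem~\ref{mainth}}

Let $\log m>\max(1/r_0,4/s_0)$ and take $r,\tau$ as in \eqref{classifier},
so that $r\le r_0$ and $4r<s_0$. For every measurable $G\subset\cX$,
\begin{equation}
\label{everyG}
\E_n\sum_j\ell_j(g_{G,r,\tau})\le\sum_j\delta_j\e^{-n\delta_j^2/2}
+2L\,\Leb(\Gamma\symdiff G)+\rho(G).
\end{equation}
Indeed, if $\rho(G)\ge1$, this holds because the left-hand side is at most
$1$. If $\rho(G)<1$, then by Proposition~\ref{propregions} the classifier
votes on each $H_j$, and
$\sum_jP_X(T_j\symdiff H_j)\le L\,\Leb(\Gamma\symdiff G)$. It then suffices
to apply Proposition~\ref{propvote} with $H=H_j$ and sum over $j$.

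The two samples are independent, so we may put $G=\hat G_m$ in
\eqref{everyG} and apply $\E_m$. This gives \eqref{maineq} with $R_m$ as in
\eqref{remainder}. For the finitely many remaining values of $m$, take
$R_m=1$. Consistency from inside then yields $R_m=\widetilde O(m^{-\alpha})$.
Under GMA($\lambda$), the sum in \eqref{maineq} is at most
$\e^{-n\delta^2/2}\sum_j\delta_j\le\e^{-n\delta^2/2}$, which proves
\eqref{maineq2}. \qed

\end{document}
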